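\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\set}{\mathcal}
\newcommand{\Xt}{\widetilde{X}_m}
\newcommand{\Zt}{\widetilde{Z}_m}
\newcommand{\fg}{f^{\circ}}

\begin{document}
\title{Sharp Bounds on the R\'enyi Entropy via Greedy Aggregation\\
with Applications to Guessing and Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper bounds the largest R\'enyi entropy of $f(X)$, where $X$ takes $n$ values and
$f$ takes $m<n$ values. Sason, extending the work of Cicalese {\em et al.}, located this
maximum in an explicit interval, whose length is $0.08607$ bits for the Shannon entropy,
and showed that one Huffman-based function reaches the interval for all orders. A new
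majorization bound gives here, for every positive order, a strictly shorter interval
inside the earlier one; its length for the Shannon entropy is $0.02073$ bits. One greedy
function reaches the new interval for all orders, and the constant is sharp for this
pair of bound and function. For all orders in $(0,2]$, the worst-case loss of the greedy
function against the true maximum is determined exactly. At order two, this shows that
the worst-case ratio of the longest-processing-time rule for the sum of squared loads is
$(19+5\sqrt{13})/36$, closing the gap left by Chandra and Wong. Tighter bounds on
guessing moments and on lossless compression follow.
\end{abstract}

\section{Introduction}

Majorization compares distributions by how unevenly they spread their mass, and one
majorization relation gives an inequality for every Schur-concave functional \cite{MOA}.
It is therefore well suited to the following question. If a random variable $X$ with $n$
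values is replaced by a function $f(X)$ with $m<n$ values, how much entropy can be kept?

For the Shannon entropy, Cicalese, Gargano and Vaccaro \cite{CGV} proved that the exact
maximization is strongly NP-hard, and that a truncated Huffman procedure comes within
$0.08607$ bits of an explicit upper bound. Sason \cite[Theorem~2]{Sason18} extended this
to the R\'enyi entropy of every order $\alpha>0$, with a gap $v(\alpha)$ and with a
function that does not depend on $\alpha$. The underlying inequality was later extended
to $f$-divergences \cite{Sason19}, and Ahmadypour and Gohari \cite{AG} obtained the same
gap for a reversed R\'enyi divergence. The present work strengthens
\cite[Theorem~2]{Sason18} by replacing both the upper bound and the function.

The closest other results come from scheduling, where probability masses are job
lengths. Our function is Graham's longest-processing-time (LPT) rule, whose ratio for
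the maximal load is $4/3$ \cite{Graham}. Chandra and Wong \cite{CW} studied this rule for
sums of powers $\alpha>1$ of the loads; in the notation of Section~\ref{sec:pre}, their
guarantee corresponds to the gap $c_\alpha(3/2)$, whereas $v(\alpha)=c_\alpha(2)$. For the sum of
squares they proved the upper bound $25/24\approx1.0417$, against a ratio of about
$1.0285$ on two machines. Their bounds were slightly refined in \cite{LW}, and inputs
with a perfectly balanced partition were treated in \cite{GS}. To our knowledge, the
exact ratio has remained open. For the geometric mean of the loads, which corresponds to
$\alpha\downarrow0$, the ratio $1.061$ is proved in \cite{BKV}. Our bounds improve on
$c_\alpha(3/2)$ at every order, and they give the exact ratios for squares and for the
geometric mean. Approximation schemes \cite{AAWY} address a different task: they get
arbitrarily close to the optimum of one prescribed objective, with a partition that
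depends on that objective.

Independence of the order matters in applications. The $\rho$-th guessing moment
\cite{Arikan} and the cumulant generating function of codeword lengths at $\rho$
\cite{Campbell} are governed by the order $\frac1{1+\rho}$, so one clustering of the data
has to serve all orders in $(0,1)$.

The paper is organized as follows. Section~\ref{sec:pre} fixes notation.
Section~\ref{sec:maj} derives the majorization bound (Theorem~\ref{thm:maj}).
Section~\ref{sec:main} contains the main result (Theorem~\ref{thm:main}), and
Section~\ref{sec:app} applies it to guessing and compression
(Theorems~\ref{thm:guess} and~\ref{thm:code}). Three lemmata are proved in the appendices.

\section{Notation and Preliminaries}
\label{sec:pre}
Throughout the paper,
\begin{itemize}
\item $X$ takes values in $\{1,\ldots,n\}$, with masses $p_1\geq\ldots\geq p_n>0$, and $2\leq m<n$;
\item $\set{F}_{n,m}$ is the set of functions $f\colon\{1,\ldots,n\}\to\{1,\ldots,m\}$, and the
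sets $f^{-1}(i)$ are the {\em cells} of $f$;
\item $\set{P}_m$ is the set of probability mass functions on $\{1,\ldots,m\}$;
\item $(x)_+:=\max\{x,0\}$, and $\exp$ is the inverse of $\log$, whose base is arbitrary.
\end{itemize}

\begin{definition}[majorization]
Let $P,Q$ be non-negative vectors with equal sums, the shorter one padded with zeros.
We write $P\prec Q$ if, for each $k$, the $k$ largest entries of $P$ sum to at most the
$k$ largest entries of $Q$.
\end{definition}

The relation $P\prec Q$ holds if and only if $\sum_i(P_i-t)_+\leq\sum_i(Q_i-t)_+$ for all
real $t$, and it implies $\sum_i\Psi(P_i)\leq\sum_i\Psi(Q_i)$ for every continuous convex
$\Psi$ \cite[Chapter~4]{MOA}.

\begin{definition}[R\'enyi entropy]
For $\alpha>0$, let $H_\alpha(P):=\frac1{1-\alpha}\log\sum_iP_i^\alpha$. Here and below,
expressions at $\alpha=1$ are defined by continuity. The entropy of a non-negative vector
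is that of its normalization.
\end{definition}

The R\'enyi entropy is Schur-concave: $P\prec Q$ implies $H_\alpha(P)\geq H_\alpha(Q)$.
For $x\in[0,1]$ and $\rho>0$, let
\begin{align}
d_\alpha(x,\rho):=\frac1{\alpha-1}\log\frac{1+(\rho^\alpha-1)x}{\bigl(1+(\rho-1)x\bigr)^\alpha},
\qquad c_\alpha(\rho):=\max_{x\in[0,1]}d_\alpha(x,\rho),\qquad v(\alpha):=c_\alpha(2).
\end{align}
The constant $c_\alpha(\rho)$ is denoted by $c_\alpha^{(\infty)}(\rho)$ in \cite{Sason18}. Jensen's
inequality gives $d_\alpha\geq0$, and differentiation shows that $d_\alpha(x,\rho)$ is strictly
increasing in $\rho\geq1$ for $x\in(0,1)$.

Let $\Xt$ have the masses $\max\{p_i,\mu_0\}$, $1\leq i\leq m$, where $\mu_0$ makes them sum
to one.

\begin{proposition}[{\cite[Lemmata 2 and 4]{CGV}, \cite[Theorem~2]{Sason18}}]
\label{prop:old}
We have $P_X\prec P_{\Xt}$, and $P_{\Xt}\prec Q$ for every $Q\in\set{P}_m$ with $P_X\prec Q$.
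Moreover, for all $\alpha>0$,
\begin{align}
\label{eq:old}
\max_{f\in\set{F}_{n,m}}H_\alpha\bigl(f(X)\bigr)\in\bigl[H_\alpha(\Xt)-v(\alpha),\,H_\alpha(\Xt)\bigr],
\end{align}
and the function obtained from $n-m$ Huffman merges has its entropy in this interval.
\end{proposition}

\begin{definition}[greedy function \cite{Graham}]
Start with $m$ empty cells. For $j=1,\ldots,n$, put the symbol $j$ into a cell of least
current mass, and let $S_j$ be the mass of that cell just before this step. The resulting
function is denoted by $\fg$, with the cells labeled so that $\fg(i)=i$ for $i\leq m$.
\end{definition}

The function $\fg$ is computed in $O(n\log n)$ operations, and ties do not affect its
multiset of cell masses. For the $i$-th cell of $\fg$, let $L_i$ be its final mass, $q_i$
the mass of its last symbol, and $B_i:=L_i-q_i$. With $\lambda:=\min_iL_i>0$,
\begin{align}
\label{eq:S}
S_1\leq\ldots\leq S_n\leq\lambda,\qquad\text{and so}\qquad B_i\leq\lambda\leq L_i .
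\end{align}
The cell masses of an arbitrary $f\in\set{F}_{n,m}$ are denoted by $O_1,\ldots,O_m$.

\section{A Majorization Bound for Functions of a Random Variable}
\label{sec:maj}

This section extracts from the greedy cells a distribution that is majorized by the
distribution of every $f(X)$. The starting point is Graham's observation \cite{Graham}
that the greedy rule can be suboptimal for the maximal load only if an optimal partition
puts at least three symbols in one cell. We turn it into a bound that adds up over the
symbols.

Call $\tau\in[0,\lambda]$ {\em admissible} for the symbol $j$ if every partition of
$\{1,\ldots,j\}$ into $m$ cells has a non-empty cell whose mass, after the removal of its
lightest symbol, is at least $\tau$. The value $0$ is always admissible.

\begin{lemma}
\label{lem:adm}
\begin{enumerate}[a)]
\item The value $\min\{S_j,2p_j\}$ is admissible for $j$.
\item If $j'\leq j-\frac m2$ and $2p_j\leq S_{j'}\leq4p_j$, then $\frac12S_{j'}+p_j$ is
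admissible for $j$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:adm}.
\end{IEEEproof}

\begin{lemma}
\label{lem:exch}
Let $\Psi$ be convex and non-decreasing on $[0,\infty)$, and zero on $[0,\lambda]$. For each
$i$, let $\tau_i$ be admissible for the last symbol of the $i$-th greedy cell. Then, for
every $f\in\set{F}_{n,m}$,
\begin{align}
\sum_{i=1}^m\Psi(O_i)\geq\sum_{i=1}^m\Psi(\tau_i+q_i).
\end{align}
\end{lemma}
\begin{IEEEproof}
The cost of a partition is the sum of $\Psi$ over its cell masses. Let $M_j$ be the least
cost of a partition of $\{1,\ldots,j\}$ into $m$ cells, with $M_0=0$. It suffices to show
that $M_j\geq M_{j-1}+\Psi(\tau+p_j)$ whenever $\tau$ is admissible for $j$.

In an optimal partition, some symbol $k\leq j$ shares its cell with other symbols of total
mass $T\geq\tau$. Let $T'$ be the total mass of the other symbols in the cell of $j$. If
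$T'<\tau$, then $j$ and $k$ are in different cells, since $p_j\leq p_k$. Exchanging them
does not increase the cost, because convexity gives
\[
\Psi(T+p_k)-\Psi(T+p_j)\geq\Psi(T'+p_k)-\Psi(T'+p_j).
\]
So we may assume that $T'\geq\tau$. Deleting $j$ then lowers the cost by at least
$\Psi(\tau+p_j)-\Psi(\tau)=\Psi(\tau+p_j)$.
\end{IEEEproof}

Define
\begin{align}
\label{eq:Z}
z_i:=\min\{L_i,\,3q_i\},\qquad P_{\Zt}(i):=\max\{z_i,\,\mu\},\qquad i\in\{1,\ldots,m\},
\end{align}
where $\mu\geq\lambda$ makes the masses of $\Zt$ sum to one. Such a $\mu$ exists since
$\sum_i\max\{z_i,\lambda\}\leq\sum_iL_i=1$. As $z_i=\min\{B_i,2q_i\}+q_i$,
Lemmata~\ref{lem:adm} and~\ref{lem:exch} give, for every $\Psi$ as in Lemma~\ref{lem:exch},
\begin{align}
\label{eq:key}
\sum_i\Psi(O_i)\geq\sum_i\Psi(z_i).
\end{align}

\begin{theorem}
\label{thm:maj}
For every $f\in\set{F}_{n,m}$, we have $P_{\Xt}\prec P_{\Zt}\prec P_{f(X)}$.
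\end{theorem}
\begin{IEEEproof}
For $t\geq\mu$, \eqref{eq:key} with $\Psi(x)=(x-t)_+$ gives
$\sum_i(P_{\Zt}(i)-t)_+=\sum_i(z_i-t)_+\leq\sum_i(O_i-t)_+$. For $t<\mu$, the first sum is
$1-mt$, which is again at most the last one. Hence $P_{\Zt}\prec P_{f(X)}$.

If $i\leq m$ and $p_i>\lambda$, then $i$ is alone in its greedy cell by \eqref{eq:S}, so
$z_i=p_i$. If $p_i\leq\lambda$, then $p_i\leq\mu$. Thus $P_{\Zt}(i)\geq p_i$ for all $i\leq m$,
so $P_X\prec P_{\Zt}$, and Proposition~\ref{prop:old} applies.
\end{IEEEproof}

\begin{remark}
\label{rem:dom}
The first part of this proof also shows that $P_{\Zt}\prec Q$ for every $Q\in\set{P}_m$
with $Q_i\geq z_i$ for all $i$.
\end{remark}

\section{Sharp Bounds on the R\'enyi Entropy of a Function of a Random Variable}
\label{sec:main}

For $\kappa>0$ and $y\in[\frac13,\frac12]$, let
\begin{align}
\Delta_\alpha(\kappa,y):=\frac1{\alpha-1}\log
\frac{(1+y)^\alpha+\kappa}{(3y)^\alpha+\kappa\bigl(1+\frac{1-2y}{\kappa}\bigr)^\alpha},
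\qquad u(\alpha):=\sup_{\kappa,y}\Delta_\alpha(\kappa,y),
\qquad w(\alpha):=\max_y\Delta_\alpha(1,y).
\end{align}
With $x=\frac1{1+\kappa}$,
\begin{align}
\label{eq:split}
\Delta_\alpha(\kappa,y)=d_\alpha(x,1+y)-d_\alpha\Bigl(x,\frac{3y\kappa}{\kappa+1-2y}\Bigr).
\end{align}
In particular, $u(\alpha)\geq w(\alpha)\geq\Delta_\alpha(1,\frac25)=d_\alpha(\frac12,\frac75)>0$,
and $\Delta_\alpha(\kappa,\frac12)=0$. The main result of the paper is the following.

\begin{theorem}
\label{thm:main}
Let $\fg$ be the greedy function, and let $\Zt$ be given by \eqref{eq:Z}. Neither depends
on $\alpha$.
\begin{enumerate}[a)]
\item For every $\alpha>0$,
\begin{align}
\label{eq:new}
H_\alpha(\Zt)-u(\alpha)\leq H_\alpha\bigl(\fg(X)\bigr)
\leq\max_{f\in\set{F}_{n,m}}H_\alpha\bigl(f(X)\bigr)\leq H_\alpha(\Zt).
\end{align}
No constant smaller than $u(\alpha)$ satisfies the first inequality for all $n$, $m$ and $P_X$.
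\item For every $\alpha>0$, we have $u(\alpha)<c_\alpha(\frac32)<v(\alpha)$, and the interval
$\bigl[H_\alpha(\fg(X)),\,H_\alpha(\Zt)\bigr]$ is contained in the interval in \eqref{eq:old}.
\item For every $\alpha\in(0,2]$,
\begin{align}
\label{eq:exact}
\max_{f\in\set{F}_{n,m}}H_\alpha\bigl(f(X)\bigr)-H_\alpha\bigl(\fg(X)\bigr)\leq w(\alpha).
\end{align}
Equality holds for $n=5$, $m=2$ and $P_X$ proportional to $(1-b,1-b,b,b,b)$, where $b$
maximizes $\Delta_\alpha(1,\cdot)$.
\end{enumerate}
\end{theorem}

\begin{remark}
The constants compare as follows (in bits, rounded).
\begin{center}
\begin{tabular}{c|cccc}
$\alpha$ & $v(\alpha)$ & $c_\alpha(3/2)$ & $u(\alpha)$ & $w(\alpha)$\\ \hline
$1$ & $0.08607$ & $0.02958$ & $0.02073$ & $0.02072$\\
$2$ & $0.16993$ & $0.05889$ & $0.04064$ & $0.04061$
\end{tabular}
\end{center}
At order two, $u(2)=\log\frac{36}{35}$. Indeed, $36$ times the denominator in $\Delta_2$
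minus $35$ times its numerator equals $(17y-7)^2+(\kappa-6+12y)^2/\kappa$. Maximizing a
ratio of two quadratics gives $w(2)=\log\frac{19+5\sqrt{13}}{36}$.
\end{remark}

\begin{remark}
The gain cannot come from a finer analysis of the objects in
Proposition~\ref{prop:old}. Let $X$ be equiprobable with $n=2^j(m+r)$ and $0<r<m$. The
Huffman function has entropy $\log m-d_\alpha(\frac rm,2)$. As $j\to\infty$ the maximum tends
to $\log m$, so this function can lose arbitrarily close to $v(\alpha)$. For $j=0$ it is
optimal, and then $H_\alpha(\Xt)=\log m$ exceeds the maximum by the same amount.
\end{remark}

Three lemmata are used in the proof. From here on in this section, and in
Appendices~\ref{app:est} and~\ref{app:def}, {\em all masses are rescaled so that
$\lambda=1$}. The first lemma sets up a tangent-line argument of the kind familiar from
Kantorovich-type inequalities. For $\theta>1$, let
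\[
\phi(x):=\frac{x^\alpha-x}{\alpha(\alpha-1)},\qquad\Phi(x):=\frac{\phi(\theta x)}{\theta}.
\]
Both functions are convex, and $\Phi(x)-\phi(x)=Cx^\alpha$ with a constant $C>0$. For $s>1$,
let $\ell$ be the tangent to $\Phi$ at $s$, and put
\begin{align}
\label{eq:aA}
a:=\phi-\ell,\qquad A:=\Phi-\ell,\qquad\Psi(x):=A(\max\{x,s\}).
\end{align}
Then $0\leq\Psi\leq A$, and $\Psi$ satisfies the assumptions of Lemma~\ref{lem:exch}.

\begin{lemma}
\label{lem:conv}
\begin{enumerate}[a)]
\item Let $\pi_i>0$ and $x_i,x_i'\geq0$ satisfy $\sum_i\pi_ix_i=\sum_i\pi_ix_i'>0$. Then
\begin{align}
\frac1{\alpha-1}\log\frac{\sum_i\pi_ix_i^\alpha}{\sum_i\pi_i(x_i')^\alpha}\leq\log\theta
\quad\Longleftrightarrow\quad\sum_i\pi_i\,a(x_i)\leq\sum_i\pi_i\,A(x_i'),
\end{align}
and equalities correspond. For $\pi_i\equiv1$, the leftmost expression is
$H_\alpha(x')-H_\alpha(x)$.
\item There is $s>1$ with $a(1)=0$. For this $s$, we have $a\leq\Psi$ on $[1,\infty)$.
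\end{enumerate}
\end{lemma}
\begin{IEEEproof}
The affine terms cancel in the right-hand inequality, which becomes
$\frac1{\alpha-1}\sum_i\pi_i\bigl(x_i^\alpha-\theta^{\alpha-1}(x_i')^\alpha\bigr)\leq0$. For
$\alpha=1$ it becomes $\sum_i\pi_i\bigl(x_i\ln x_i-x_i'\ln(\theta x_i')\bigr)\leq0$. This gives
Item~a).

As a function of $s\geq1$, the value $\ell(1)$ starts at $\Phi(1)>\phi(1)$ and has derivative
$-(s-1)\theta^{\alpha-1}s^{\alpha-2}$. It thus tends to $-\infty$, and equals $\phi(1)$ for some
$s>1$. Since $a(1)=0$ and $a(s)<A(s)=0$, convexity gives $a\leq0$ on $[1,s]$. Beyond $s$, we have
$a\leq A=\Psi$.
\end{IEEEproof}

The other two lemmata are needed only for Item~c).

\begin{lemma}
\label{lem:est}
Let $\alpha\in(0,2]$ and $\theta=\exp w(\alpha)$. Let $b$ maximize $\Delta_\alpha(1,\cdot)$, and
let $s=2-2b$. Then $1.17\leq s\leq1.174$. After $a$, $A$, $\Psi$ and $C$ are multiplied by a
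common positive constant, the following hold with $\nu:=a(1)$.
\begin{enumerate}[a)]
\item $a'\geq0.3$ on $[\frac43,\infty)$, and $a'\leq0.72$ on $[1,\frac32]$.
\item $a(1+q)\leq\Psi(3q)-\nu$ for $q\in[\frac13,\frac12]$.
\item $a(1+y)\leq\Psi(\frac12+2y)+\nu$ for $y\in[0,\frac12]$.
\item Suppose that $\nu>0$, and let $\sigma:=0.03$, $t:=1.165$, $\zeta_0:=\nu/\sigma$ and
$V_0:=\frac12(1-\zeta_0)$. Then $\zeta_0\leq0.102$, and there is $y_0\in[0.373,0.388]$ such that
\begin{align}
&1+5\zeta_0\leq4y_0,\qquad\tfrac32+\tfrac12\zeta_0-y_0\leq t, \label{eq:d1}\\
&A(x)\geq\Psi(x)+\sigma(t-x)_+, && x\geq0, \label{eq:d2}\\
&a(x)+\sigma(x-1)\leq\nu, && 1\leq x\leq1+y_0, \label{eq:d3}\\
&a(x)+\sigma(x-1)\leq\Psi(x)+\nu, && x\geq1+y_0, \label{eq:d4}\\
&a(1+q)+\sigma(q-V_0)_+\leq\Psi(3q)-\nu, && \tfrac13\leq q\leq\tfrac12. \label{eq:d5}
\end{align}
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:est}.
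\end{IEEEproof}

If $\nu\leq0$, put $y_0:=\frac13$. In both cases, call the $i$-th greedy cell {\em heavy} if
$L_i>1+y_0$ and $B_i>2q_i$. Let $\set{H}$ be the set of heavy cells, and $r:=|\set{H}|$. By
\eqref{eq:S}, a heavy cell has $y_0<q_i<\frac12$ and $z_i=3q_i$. Every other cell has
$L_i\leq1+y_0$ or $z_i=L_i$.

\begin{lemma}
\label{lem:def}
Suppose that $\nu>0$. Let $\delta:=1-\max_{i\in\set{H}}B_i$, with $\delta:=0$ if $r=0$. Then,
for every $f\in\set{F}_{n,m}$,
\begin{align}
\label{eq:def}
\sum_{i=1}^m(t-O_i)_+\geq(\zeta_0+\delta)(m-2r)-\sum_{i\notin\set{H}}(L_i-1+\delta)
-\sum_{i\in\set{H}}\bigl((q_i-V_0)_++\delta\bigr).
\end{align}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:def}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main}]

{\em Item b).} By \eqref{eq:split},
$\Delta_\alpha(\kappa,y)\leq d_\alpha(x,1+y)\leq c_\alpha(\frac32)<c_\alpha(2)$. If
$u(\alpha)=c_\alpha(\frac32)$, a maximizing sequence would accumulate at a point with
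$x\in(0,1)$ and $y=\frac12$. But $\Delta_\alpha$ is continuous and zero at such a point. Hence
$u(\alpha)<c_\alpha(\frac32)$.

Theorem~\ref{thm:maj} gives $H_\alpha(\Zt)\leq H_\alpha(\Xt)$. For the lower endpoints, take
$\theta=\exp v(\alpha)$ and $s$ from Lemma~\ref{lem:conv}-b). We claim that $a\leq0$ on $[1,2]$.
This is clear if $s\geq2$. Otherwise, by Lemma~\ref{lem:conv}-a), the inequality
$d_\alpha(s-1,2)\leq\log\theta$ reads $(s-1)a(2)+(2-s)a(1)\leq A(s)=0$, and the claim follows by
convexity. A greedy cell with two or more symbols has $q_i\leq B_i\leq1$, so $L_i\leq2$.
Therefore, with $\tilde x_i$ the rescaled masses of $\Xt$,
\[
\sum_ia(L_i)\leq\sum_{j=1}^n\Psi(p_j)\leq\sum_i\Psi(\tilde x_i)\leq\sum_iA(\tilde x_i),
\]
where the middle step uses $P_X\prec P_{\Xt}$. By Lemma~\ref{lem:conv}-a),
$H_\alpha(\fg(X))\geq H_\alpha(\Xt)-v(\alpha)$.

{\em Item a).} The last inequality in \eqref{eq:new} follows from Theorem~\ref{thm:maj}. For
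the first, take $\theta=\exp u(\alpha)$ and $s$ from Lemma~\ref{lem:conv}-b). We claim that
\begin{align}
\label{eq:local}
a(1+y)\leq\Psi(3y),\qquad0\leq y\leq\tfrac12 .
\end{align}
If $s\geq\frac32$, the left side is non-positive. Let $s<\frac32$. For $y\in[\frac s3,\frac12)$,
choose $\kappa=\frac{1-2y}{s-1}$. The inequality $\Delta_\alpha(\kappa,y)\leq\log\theta$ then reads
$a(1+y)+\kappa a(1)\leq A(3y)+\kappa A(s)$, which is \eqref{eq:local}. The case $y=\frac12$ follows
by continuity. In particular $a(1+\frac s3)\leq0$, so convexity covers $y\leq\frac s3$.

If $z_i=L_i$, then $a(L_i)\leq\Psi(z_i)$ by Lemma~\ref{lem:conv}-b). Otherwise $z_i=3q_i$ and
$0\leq L_i-1\leq q_i<\frac12$, so \eqref{eq:local} gives the same inequality. With
$\tilde z_i\geq z_i$ the rescaled masses of $\Zt$, we get
$\sum_ia(L_i)\leq\sum_i\Psi(z_i)\leq\sum_iA(\tilde z_i)$. By Lemma~\ref{lem:conv}-a), this is the
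first inequality in \eqref{eq:new}.

For sharpness, let $m=k+h$ with positive integers $k,h$. Take $2m$ symbols of mass $\frac12$
and $h$ symbols of mass $y\in[\frac13,\frac12]$. There are $h$ greedy cells with
$(L_i,z_i)=(1+y,3y)$, and $k$ with $L_i=z_i=1$. By Remark~\ref{rem:dom}, the masses of $\Zt$
are majorized by the vector with $h$ entries $3y$ and $k$ entries $1+(1-2y)h/k$. Hence
$H_\alpha(\Zt)-H_\alpha(\fg(X))\geq\Delta_\alpha(k/h,y)$, and the supremum of the right side is
$u(\alpha)$.

{\em Item c).} In the stated example, the greedy masses are $(1+b,1)$, while another function
has the masses $(3b,2-2b)$. So the left side of \eqref{eq:exact} is at least $w(\alpha)$ there.
It remains to prove, in the setting of Lemma~\ref{lem:est} and for every $f$, that
\begin{align}
\label{eq:goal}
\sum_ia(L_i)\leq\sum_iA(O_i).
\end{align}
By Lemma~\ref{lem:est}-a), every heavy cell satisfies
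\begin{align}
\label{eq:heavy}
a(L_i)\leq a(1+q_i)-0.3\,(1-B_i).
\end{align}

{\em Case 1: $\nu\leq0$.} We may assume that $m$ is even. Indeed, doubling $m$ and splitting
every symbol into two equal halves duplicates each greedy cell. The cells of $f$ can be
duplicated as well, and both entropies grow by $\log2$.

Number the heavy cells $1,\ldots,r$ in the order in which their last symbols are placed. For
$\frac m2<i\leq r$, pair $i$ with $i':=i-\frac m2$. These pairs are disjoint. Since
$2q_i\leq2q_{i'}<B_{i'}\leq1<4q_i$, Lemma~\ref{lem:adm}-b) shows that $\frac12B_{i'}+q_i$ is
admissible for the last symbol of cell $i$. Put $z_i':=\frac12B_{i'}+2q_i$ for these $i$, and
$z_i':=z_i$ for all other cells. By Lemma~\ref{lem:exch}, it suffices to show that the numbers
$e_i:=a(L_i)-\Psi(z_i')$ have a non-positive sum.

A non-heavy cell has $e_i\leq\nu$. For $L_i\leq\frac43$, this follows from
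Lemma~\ref{lem:est}-c), as $s>\frac76$. For $z_i=L_i>\frac43$, we have
$e_i=-CL_i^\alpha\leq-C=\nu-A(1)\leq\nu$.

An unpaired heavy cell has $e_i\leq-\nu$, by \eqref{eq:heavy} and Lemma~\ref{lem:est}-b). For a
pair, write $B_{i'}=1-\xi$, so that $0\leq\xi<\frac13$ and $z_i'=\frac12+2(q_i-\frac\xi4)$. Then
\eqref{eq:heavy} and Lemma~\ref{lem:est}-a),\,b),\,c) give
\[
e_{i'}\leq-\nu-0.3\,\xi,\qquad
e_i\leq a\bigl(1+q_i-\tfrac\xi4\bigr)+0.18\,\xi-\Psi(z_i')\leq\nu+0.18\,\xi,
\]
so $e_i+e_{i'}\leq0$. There are $\min\{r,m-r\}$ unpaired heavy cells and $m-r$ non-heavy cells.
Since $\nu\leq0$, it follows that $\sum_ie_i\leq0$.

{\em Case 2: $\nu>0$.} Combining \eqref{eq:d2}, \eqref{eq:key} and \eqref{eq:def}, and using
$\sigma\zeta_0=\nu$, we get
\begin{align*}
\sum_iA(O_i)-\sum_ia(L_i)\geq(\nu+\sigma\delta)(m-2r)
&+\sum_{i\notin\set{H}}\bigl[\Psi(z_i)-a(L_i)-\sigma(L_i-1)-\sigma\delta\bigr]\\
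&+\sum_{i\in\set{H}}\bigl[\Psi(3q_i)-a(L_i)-\sigma(q_i-V_0)_+-\sigma\delta\bigr].
\end{align*}
By \eqref{eq:d3} and \eqref{eq:d4}, each term of the first sum is at least
$-(\nu+\sigma\delta)$. By \eqref{eq:heavy} and \eqref{eq:d5}, each term of the second is at least
$\nu+0.3\,\delta-\sigma\delta\geq\nu+\sigma\delta$. The right side is thus at least
$(\nu+\sigma\delta)\bigl(m-2r-(m-r)+r\bigr)=0$, which proves \eqref{eq:goal}.
\end{IEEEproof}

\begin{remark}
In scheduling terms, Item~c) with $\alpha=2$ says that, on any number of identical machines,
the sum of squared loads of LPT is at most $\frac{19+5\sqrt{13}}{36}\approx1.028549$ times the
optimum. The two-machine example, which goes back to \cite{CW}, is therefore extremal.
Dividing \eqref{eq:exact} by $\alpha$ and letting $\alpha\downarrow0$ gives
\[
\Bigl(\prod_{i=1}^m\frac{O_i}{L_i}\Bigr)^{1/m}
\leq\max_{y\in[\frac13,\frac12]}\sqrt{\frac{6y(1-y)}{1+y}}=2\sqrt3-\sqrt6\approx1.0146,
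\]
with equality in the five-symbol example with $b=\sqrt2-1$. This replaces the ratio $1.061$ of
\cite{BKV} by the exact one.
\end{remark}

\begin{remark}
For $\alpha>2$, we do not determine the exact worst-case loss of $\fg$ against the true
maximum. It lies between $u(\alpha)$ and the supremum of $\Delta_\alpha(\kappa,y)$ over
{\em integer} $\kappa$. For the lower bound, adapt Graham's example \cite{Graham}: let
$m=\kappa+1$ and $h=(1-2y)/\kappa$, and take two symbols of each mass $y,y+h,\ldots,y+\kappa h$,
and a third one of mass $y$. The greedy masses are $(1+y,1,\ldots,1)$. Grouping the three
lightest symbols and pairing the others gives $(3y,1+h,\ldots,1+h)$.
\end{remark}

\section{Information-Theoretic Applications: Guessing and Lossless Compression}
\label{sec:app}

We use the clustering setup of \cite[Section~V]{Sason18}. Let $X_1,\ldots,X_k$ be i.i.d. with
law $P_X$, and let $Y_i=f(X_i)$ with $f\in\set{F}_{n,m}$. Masses are again probabilities. For
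$\rho>0$, put
\[
\alpha:=\tfrac1{1+\rho},\qquad\Gamma(\rho):=\rho\bigl[H_\alpha(X)-H_\alpha(\Zt)\bigr].
\]
Since $\alpha<1$, all three items of Theorem~\ref{thm:main} apply.

\subsection{Guessing}
\subsubsection{Background}
Let $g(Y^k)$ be the number of guesses needed to find $Y^k$ when sequences are tried in order of
decreasing probability. Arikan \cite{Arikan} proved that
\begin{align}
\label{eq:arikan}
\rho H_\alpha(Y_1)-\frac\rho k\log(1+k\ln m)\leq\frac1k\log\mathbb{E}\bigl[g^\rho(Y^k)\bigr]
\leq\rho H_\alpha(Y_1).
\end{align}
The same holds for $X^k$, with $n$ in place of $m$.

\subsubsection{Analysis}
The effect of clustering is measured by
$R_k(f):=\frac1k\log\bigl(\mathbb{E}[g^\rho(X^k)]\,/\,\mathbb{E}[g^\rho(Y^k)]\bigr)$.

\begin{theorem}
\label{thm:guess}
For every $\rho>0$,
\begin{enumerate}[a)]
\item $R_k(f)\geq\Gamma(\rho)-\frac\rho k\log(1+k\ln n)$ for all $f\in\set{F}_{n,m}$;
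\item $R_k(\fg)\leq\Gamma(\rho)+\rho\,u(\alpha)+\frac\rho k\log(1+k\ln m)$;
\item $\lim_kR_k(\fg)-\min_f\lim_kR_k(f)\leq\rho\,w(\alpha)$, with equality for some source.
\end{enumerate}
\end{theorem}
\begin{IEEEproof}
Subtract \eqref{eq:arikan} from its counterpart for $X^k$, and apply \eqref{eq:new} and
\eqref{eq:exact}.
\end{IEEEproof}

For $\rho=1$, the constant in Item~c) is about $0.0104$ bits. The corresponding guarantee in
\cite[Theorem~3]{Sason18} is $v(\frac12)\approx0.0431$ bits.

\subsection{Lossless Source Coding}
\subsubsection{Background}
Let $\Lambda_k(Y)$ be the infimum of $\frac1k\log_D\mathbb{E}\bigl[D^{\rho\,l(Y^k)}\bigr]$ over
the length functions $l$ of uniquely decodable $D$-ary codes. Campbell \cite{Campbell} proved
that
\begin{align}
\label{eq:campbell}
\frac{\rho H_\alpha(Y_1)}{\log D}\leq\Lambda_k(Y)\leq\frac{\rho H_\alpha(Y_1)}{\log D}+\frac\rho k .
\end{align}

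\subsubsection{Analysis}
Let $T_k(f):=\Lambda_k(X)-\Lambda_k(Y)$.

\begin{theorem}
\label{thm:code}
For every $\rho>0$ and $f\in\set{F}_{n,m}$,
\begin{align}
T_k(f)\geq\frac{\Gamma(\rho)}{\log D}-\frac\rho k,\qquad
T_k(\fg)\leq\frac{\Gamma(\rho)+\rho\,u(\alpha)}{\log D}+\frac\rho k,\qquad
T_k(\fg)-T_k(f)\leq\frac{\rho\,w(\alpha)}{\log D}+\frac\rho k .
\end{align}
\end{theorem}
\begin{IEEEproof}
Apply \eqref{eq:campbell} to $X$, $f(X)$ and $\fg(X)$, and use \eqref{eq:new} and
\eqref{eq:exact}.
\end{IEEEproof}

\appendices

\section{Proof of Lemma~\ref{lem:adm}}
\label{app:adm}
Both values lie in $[0,\lambda]$ by \eqref{eq:S}. We use weighting arguments, as is customary in
bin packing.

For Item~a), we may assume that $S_j>0$. Give weight $2$ to symbols of mass at least $S_j$, and
weight $1$ to the others. Just before $j$ is placed, each greedy cell has mass at least $S_j$,
and hence weight at least $2$. So $\{1,\ldots,j\}$ has weight at least $2m+1$, and every
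partition has a cell of weight at least $3$. This cell has three or more symbols, or it has two
symbols of which one has mass at least $S_j$. Removing its lightest symbol leaves at least $2p_j$
or $S_j$, respectively.

For Item~b), let $S:=S_{j'}$. Give weight $5$ to masses in $[S,\infty)$, weight $3$ to masses in
$[\frac S2,S)$, and weight $2$ to the others. Just before $j'$ is placed, each greedy cell has
weight at least $5$, whether it holds one, two or more symbols. The symbols $j',\ldots,j$ add at
least $m+2$. So every partition of $\{1,\ldots,j\}$ has a cell of weight at least $7$. This cell
contains a symbol of mass at least $S$ and another symbol, or at least four symbols, or three
symbols of which one has mass at least $\frac S2$. Removing its lightest symbol leaves at least
$\min\{S,\,3p_j,\,\frac S2+p_j\}=\frac S2+p_j$.

\section{Proof of Lemma~\ref{lem:est}}
\label{app:est}
Put $\beta:=\alpha-1\in(-1,1]$, $\eta:=\ln(1+b)$ and $E:=(1+b)^\beta$. Formulas at $\beta=0$ are
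read as limits.

{\em Location of $b$.} By \eqref{eq:split},
$\Delta_\alpha(1,y)\leq d_\alpha(\frac12,1+y)<\Delta_\alpha(1,\frac25)$ for $y<\frac25$. Also
$\Delta_\alpha(1,\frac12)=0$, so $b\in[\frac25,\frac12)$. By Lemma~\ref{lem:conv}-a) and scale
invariance, the function
\[
(p,q)\mapsto\Phi(3p)+\Phi(2q)-\phi(q+2p)-\phi(q+p)
\]
is non-negative near $(b,1-b)$ and vanishes there. So its gradient vanishes as well:
\begin{align}
\label{eq:stat}
\Phi'(s)=\tfrac12\phi'(1)+\tfrac12\phi'(1+b),\qquad
\Phi'(3b)=\tfrac13\phi'(1)+\tfrac23\phi'(1+b).
\end{align}
Hence $(\theta s)^\beta=\frac{1+E}2$ and $(3\theta b)^\beta=\frac{1+2E}3$. With
$\xi:=\frac12\beta\eta$ and $h:=\frac13\tanh\xi$, their quotient is $(3b/s)^\beta=1+h$, that is,
\begin{align}
\label{eq:b}
\frac6{\ln(1+b)}\,\ln\frac{3b}{2-2b}=\frac{\tanh\xi}\xi\cdot\frac{\ln(1+h)}h .
\end{align}
As $|\xi|\leq\frac12\ln\frac32$ and $|h|\leq\frac1{15}$, the right side lies in $[0.95,1.04]$, and
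it is at most $1$ if $\beta\geq0$. The left side is increasing in $b\in[\frac25,\frac12]$. It is
below $0.94$ at $b=0.413$, above $1.004$ at $b=0.414$, and above $1.07$ at $b=0.415$. Therefore
\begin{align}
0.413\leq b\leq0.415,\qquad\text{and}\qquad b\leq0.414\ \text{ if }\alpha\geq1 .
\end{align}

{\em Derivatives.} Divide $a$, $A$, $\Psi$ and $C$ by $\phi'(1+b)-\phi'(1)$. By \eqref{eq:stat},
\begin{align}
a'(x)=\frac{x^\beta-1}{E-1}-\frac12,\qquad A'(x)=K\,\frac{(x/s)^\beta-1}\beta,\qquad
K:=\frac{\xi}{\eta\tanh\xi},\qquad A'(3b)=\frac16,
\end{align}
where $2.88\leq\frac1\eta\leq K\leq\frac{2+b}{2b}\leq2.922$. The function $a'$ is increasing and
concave, with $a'(1)=-\frac12$ and $a'(1+b)=\frac12$. Thus
\begin{align}
\label{eq:chord}
a'(1+y)\geq\frac yb-\frac12\quad(0\leq y\leq b),\qquad
a'(1+y)\leq\frac yb-\frac12\quad(y\geq b),
\end{align}
which gives Item~a). Concavity also gives $a''\leq3$ on $[\frac43,\infty)$. Next,
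$A''(x)=\frac Ks(x/s)^{\beta-1}$ is non-increasing, and
\begin{align}
\label{eq:A}
A''(x)\geq2.4\ \ (0<x\leq s),\qquad A''(x)\geq1.49\ \ (s\leq x\leq\tfrac32),\qquad
A'(x)\geq K\Bigl(1-\frac sx\Bigr)\ \ (x\geq s).
\end{align}
Finally, for $x\in[1,1+b]$, the ratio
\begin{align}
\label{eq:mono}
\frac{x^\beta-1}{E-1}=\frac{\int_1^xz^{\beta-1}\,dz}{\int_1^{1+b}z^{\beta-1}\,dz}
\end{align}
is non-increasing in $\beta$, since a larger $\beta$ shifts the normalized weight to the right.

{\em Item b).} Let $\gamma(q):=\Psi(3q)-a(1+q)$. The equality $\Delta_\alpha(1,b)=\log\theta$ gives
$\gamma(b)=\nu$. Moreover, $\gamma'(b)=3\cdot\frac16-\frac12=0$, and
$\gamma''\geq9\cdot1.49-3>10$ on $(\frac s3,\frac12]$. Hence
\begin{align}
\label{eq:gamma}
\gamma(q)\geq\nu+5(q-b)^2,\qquad\tfrac s3\leq q\leq\tfrac12 .
\end{align}
On $[\frac13,\frac s3]$, the function $\gamma(q)=-a(1+q)$ is decreasing, so $\gamma\geq\nu$ there too.

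{\em Item c).} Let $y\in[0,b]$. By \eqref{eq:A}, and by comparing \eqref{eq:mono} with its value at
$\beta=-1$, where $\frac{1+b}b\leq3.422$,
\[
\Psi(\tfrac12+2y)-a(1+y)+\nu\geq J(y):=2.88\int_0^{\frac12+2y}\Bigl(1-\frac{1.174}z\Bigr)_+dz
-3.422\,\bigl(y-\ln(1+y)\bigr)+\frac y2 .
\]
On $[0,0.337]$ the integral vanishes, so $J$ is concave, with $J(0)=0$ and $J(0.337)>0.009$. On
$(0.337,0.415]$ we have $J''>5$, while $J(0.3875)>2\cdot10^{-4}$ and $|J'(0.3875)|<10^{-3}$. So
$J\geq0$ on $[0,b]$.

On $[b,\frac12]$, the function $\Psi(\frac12+2y)-a(1+y)$ has second derivative at least
$4\cdot1.49-3>0$. Its derivative at $b$ is at least
$5.76\,(1-\frac{1.174}{1.326})-\frac12>0$. It is thus increasing, which completes Item~c).

{\em Item d).} Let $\varepsilon:=a(1+b)-a(1)$, which is non-negative by \eqref{eq:chord}. From
$\gamma(b)=\nu$ and the monotonicity of $A''$,
\begin{align}
\label{eq:nu}
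2\nu+\varepsilon=\Psi(3b)\leq\frac K{2s}\,(5b-2)^2<0.0071 .
\end{align}
If $\alpha\leq1$, comparing \eqref{eq:mono} with its value at $\beta=0$ gives
$\varepsilon\geq1+\frac b2-\frac b\eta>0.01$, so $\nu<0$. Hence $\nu>0$ forces $\alpha>1$,
$b\leq0.414$ and $s\geq1.172$. Then \eqref{eq:nu} improves to $2\nu+\varepsilon\leq0.00612$, so
\[
\zeta_0\leq0.102-16\,\varepsilon .
\]
Let $y_0:=0.388-2.3\,\varepsilon\in[0.373,0.388]$. Both inequalities in \eqref{eq:d1} follow by
substitution.

For $x\leq s$, \eqref{eq:A} gives
$A(x)\geq1.2\,(s-x)^2\geq\sigma\bigl(s-\frac\sigma{4.8}-x\bigr)\geq\sigma(t-x)$. Since $A\geq0$ and
$t<s$, this proves \eqref{eq:d2}.

Integrating \eqref{eq:chord} over $[y_0,b]$, and using $(1-2\sigma)b\geq0.388$, we get
\[
a(1+y_0)+\sigma y_0-\nu\leq\varepsilon-\frac{y_0}{2b}\bigl((1-2\sigma)b-y_0\bigr)
\leq\varepsilon-0.45\cdot2.3\,\varepsilon\leq0 .
\]
So \eqref{eq:d3} holds at both endpoints, and hence throughout by convexity.

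Next, $C=A(1)-\nu\geq1.2\cdot0.172^2-0.0031>\sigma$. As $\alpha>1$, for $x\geq1+y_0>s$ we have
$a(x)-\Psi(x)=-Cx^\alpha\leq-\sigma x$, which gives \eqref{eq:d4}.

Finally, $V_0\geq0.449$. For $q\geq V_0$ we thus have $5(q-b)^2\geq\sigma(q-V_0)$, and
\eqref{eq:d5} follows from \eqref{eq:gamma} and Item~b).

\section{Proof of Lemma~\ref{lem:def}}
\label{app:def}
If $r=0$, the claim follows from $\sum_i(t-O_i)_+\geq mt-\sum_iL_i$ and $t\geq1+\zeta_0$.

Let $r\geq1$. Among the last symbols of the heavy cells, let $j$ be the one placed last, and put
$q:=p_j$ and $S:=S_j=1-\delta$. Then $q>y_0+\delta$ and $2q<S$, so \eqref{eq:d1} gives
$6\delta<2-4y_0\leq1-5\zeta_0$. Define
\[
\zeta:=\zeta_0+\delta,\qquad V:=\tfrac12(S-\zeta)=V_0-\delta,\qquad U:=S-q .
\]
The bound on $\delta$ says that $S\geq5\zeta$, and therefore
\begin{align}
\label{eq:V}
V\geq\tfrac13(S+\zeta)\geq2\zeta .
\end{align}
We cut disjoint {\em pieces} out of the symbols, each of size at most $U$. A piece of size $x$
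gets the weight
\[
\omega(x):=x-2\zeta-\min\{(x-V)_+,\,\zeta\},
\]
which is non-decreasing in $x$. Since $2V+\zeta=S$,
\begin{align}
\label{eq:pair}
\omega(x)+\omega(x')\geq x+x'-5\zeta\qquad\text{whenever }x+x'\leq S .
\end{align}

{\em Heavy cells.} Before its last symbol, a heavy cell holds the mass $B_i\leq S$ in at most two
symbols, since each has mass at least $q_i>\frac13$. Take these as two pieces, halving the symbol
if there is only one. Both pieces have size at least $q$, and hence at most $U$. The last symbol
is a third piece, of size $q_i<\frac S2\leq U$. By \eqref{eq:pair}, the three pieces weigh at
least $L_i-7\zeta-(q_i-V)_+$.

{\em Other cells.} Just before $j$ is placed, such a cell has mass at least $S$, in symbols of mass
at least $q$. If it holds one or two symbols, cut two pieces with sizes in $[q,U]$ that sum to
$S$. If it holds three or more, cut three pieces of size
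$\frac13(S+\zeta)=\frac13(1+\zeta_0)\leq y_0<q$. By \eqref{eq:pair} or \eqref{eq:V}, respectively,
the pieces weigh at least $S-5\zeta$.

{\em The cells of $f$.} Assign each piece to the cell of $f$ that contains its symbol. We claim
that the $i$-th cell receives weight at most $\max\{O_i,t\}-6\zeta$. If it receives at least three
pieces, or two pieces of size at least $V+\zeta$, their weight is at most $O_i-6\zeta$. Otherwise it
receives at most two pieces, and at most one of them exceeds $V+\zeta$. Since
$\omega(V+\zeta)=V-2\zeta\geq0$, their weight is at most
\[
(V-2\zeta)+\max\{V-2\zeta,\,U-3\zeta\}
=\max\bigl\{1+\zeta_0,\ \tfrac12(1+\zeta_0)+S-q\bigr\}-6\zeta\leq t-6\zeta,
\]
where the last step uses $S-q\leq1-y_0$ and \eqref{eq:d1}. This proves the claim.

Summing over the cells of $f$ gives
\[
\sum_i\max\{O_i,t\}-6\zeta m\geq\sum_{i\in\set{H}}\bigl(L_i-7\zeta-(q_i-V)_+\bigr)+(m-r)(S-5\zeta).
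\]
Since $\sum_i\max\{O_i,t\}=\sum_iL_i+\sum_i(t-O_i)_+$ and $(q_i-V)_+\leq(q_i-V_0)_++\delta$, this
yields \eqref{eq:def}.

\end{document}
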